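\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\epsilon}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\tO}{\widetilde{O}}

\title{Tight query bounds for testing large cliques\\
from a nearly minimal number of random vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines, up to logarithmic factors, how many entries of an adjacency matrix must be read to decide whether an $n$-vertex graph has a clique on $\rho n$ vertices or is $\eps$-far from having one. For $\rho\le 1/2$ the answer is $\rho^2/\eps^2$: a nonadaptive tester attains this bound, and no adaptive tester does better. The best previous upper bound was $\tO(\rho^5/\eps^{7/2})$. Our tester has three further properties: 1) it is fully tolerant, 2) it inspects a nearly minimal number of vertices at every level of tolerance, and 3) it extends to $r$-uniform hypergraphs, where it attains the nearly optimal bounds of $\tO(\rho^r/\eps^2)$ queries and $\tO(\rho^{2r-1}/\eps^2)$ vertices. The analysis adapts an idea used by Cand\`es and Plan \cite{CP} in low-rank matrix recovery, which is to replace an unknown object by a simple surrogate with almost the same measurements.
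\end{abstract}

\section{Introduction}

Graph property testing and low-rank matrix recovery both ask what a few random measurements reveal about a large matrix. In matrix recovery the goal is to reconstruct the matrix. In property testing the matrix is the adjacency matrix of a graph on $n$ vertices, a measurement is a single entry, and the goal is to decide whether the graph has a given property or needs at least $\eps n^2$ edge changes to acquire it. Having a clique on $\rho n$ vertices is one of the original examples of Goldreich, Goldwasser and Ron \cite{GGR}. The number of \emph{vertices} that a tester for this property must inspect is now known to be $\rho^3/\eps^2$, up to logarithms \cite{FLS,BS23}. The number of \emph{entries} it must read has remained open.

We show that
\[
\tO(\rho^2/\eps^2)
\]
entries suffice, and that they can be chosen before any of them is read. For constant $\rho$, this amounts to polylogarithmically many queries per inspected vertex, on average.

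We also prove a matching lower bound, whose order is easy to anticipate. A graph can contain about $\rho^{-2}$ candidate cliques, arranged so that each entry carries information about only one of them. A candidate that is too small by a fraction $\delta$ may need about $\delta\rho^2n^2$ new edges. Each candidate therefore has to be measured to relative accuracy $\delta=\eps/\rho^2$. This costs $\delta^{-2}$ queries per candidate and $\rho^2/\eps^2$ in all.

\subsection{A few applications}

Here are three consequences, stated in terms of the size $K=\rho n$ of the set being sought.
\begin{itemize}
\item \textbf{Cliques and near-cliques.} With $\tO(n^2/(K\delta)^2)$ queries, one can distinguish a graph that has a $K$-clique from a graph in which every $K$-set misses a fraction $\delta$ of its pairs. The regime $K=n/2$, $\delta\asymp n^{-1/2}$ is singled out in \cite{BS23,BS24}. There the cost falls from $\tO(n^{7/4})$ to $\tO(n)$.
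\item \textbf{Densest subgraphs.} In any graph, the largest edge density of a $K$-set can be estimated to within $\pm\delta$ from a random induced subgraph on $\tO(n/(K\delta^2))$ vertices.
\item \textbf{Higher-order relations.} In an $r$-uniform hypergraph, the first task takes $\tO((n/K)^r\delta^{-2})$ queries. The exponent of $\delta$ does not depend on $r$.
\end{itemize}

\subsection{Prior literature}

Goldreich, Goldwasser and Ron \cite{GGR} showed that $\tO(\rho/\eps^4)$ vertices suffice. Feige, Langberg and Schechtman \cite{FLS} improved this bound and proved a lower bound of $\widetilde\Omega(\rho^3/\eps^2)$, which Blais and Seth \cite{BS23} matched by the container method. Reading the whole sampled subgraph costs $\tO(\rho^6/\eps^4)$ queries. The work closest to ours is \cite{BS24}, where Blais and Seth reduce this to $\tO(\rho^5/\eps^{7/2})$. To our knowledge this is the best previous upper bound. It exceeds ours by the factor $(\rho^2/\eps)^{3/2}$, and the problem is nontrivial only for $\eps<\rho^2$. The query lower bounds recorded in \cite{BS24} are of order $1/\eps$ and $\rho^3/\eps^2$.

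A tolerant tester must separate distance at most $\eps_1$ from distance at least $\eps_2$. Such testers, with a large polynomial sample size, follow from the work of Fiat and Ron \cite{FR}. Seth \cite{Seth} obtained the sample size $\tO(\rho^3/\eps_2^2)$ when $\eps_1\le c\eps_2/\log^4(1/\eps_2)$. He left open the fully tolerant case, and also whether a tolerant tester can save queries by not reading its whole sample. For $r$-uniform hypergraphs with $r$ fixed, Grigorescu, Nasa and Seth \cite{GNS} recently proved the sample bound $\tO(\rho^{2r-3}/\eps^2)$. The related problems Max-Cut and Max-CSP have also seen recent progress; see \cite{BK,BW} for optimal sample bounds and \cite{He} for query bounds.

Our method comes from \cite{CP}, where the unknown matrix is twice replaced by a surrogate. The first surrogate, called a middle estimate, minimizes a complexity penalty plus a misfit. Since no rank-one perturbation improves it, its residual is nearly uncorrelated with every rank-one matrix. The second comes from a quotient property in the sense of Wojtaszczyk \cite{Woj}, proved by duality and a net. Lemmas \ref{lem:cover} and \ref{lem:quotient} are our versions of these two constructions, and it is the second that saves queries.

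Several other ingredients have precedents. Covering bounds like Lemma \ref{lem:cover} also follow from Maurey's sampling argument or from mistake bounds \cite{Zhang}, and entropic descent was recently applied to restricted isometries in \cite{BIK}. Our localized chaining is in the spirit of \cite{HR}. Lemma \ref{lem:transfer} plays the role of a dense model theorem \cite{RTTV}. Balancing the number of samples against the cost of each is the principle of multilevel Monte Carlo \cite{Giles}, and the last step of our query lower bound is the standard argument for bandits \cite{ACFS}.

\subsection{Problem setup}

Passing to the complement, we work with independent sets instead of cliques. Let $G$ be an $r$-uniform hypergraph on a set $V$ of $n$ vertices, where $r\ge2$ is fixed. Graphs are the case $r=2$. Let $0<\rho\le1$ with $\rho n$ an integer, and put
\[
d(G)=n^{-r}\min_{|X|=\rho n}e(X),
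\]
where $e(X)$ is the number of edges inside $X$. A query asks whether a given $r$-set is an edge, and a vertex is \emph{inspected} if it belongs to a queried set. An \emph{$(\eps_1,\eps_2)$-tester} accepts with probability at least $2/3$ when $d(G)\le\eps_1$, and rejects with probability at least $2/3$ when $d(G)\ge\eps_2$. An \emph{$\eps$-tester} is a $(0,\eps)$-tester. Since $d(G)\le\rho^r/r!$, we always assume that $0\le\eps_1<\eps_2\le\rho^r/r!$.

It is convenient to replace sets by measures. Let $A(v_1,\dots,v_r)$ equal $1$ if the $v_i$ are distinct and form an edge, and $0$ otherwise. Extend $A$ multilinearly to measures on $V$, and write $F(x)=A(x,\dots,x)$. For a probability measure $P$ on $V$, define
\[
\cX(P)=\{\text{probability measures }x:\ x\le P/\rho\},\qquad
\alpha(P)=\min_{x\in\cX(P)}F(x).
\]
We write $P_S$ for the empirical measure of a set or list $S$ of vertices.

\begin{lemma}\label{lem:relax}
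We have $\alpha(P_V)=r!\,d(G)/\rho^r$.
\end{lemma}

We also view $A$ as a matrix with rows indexed by $V$ and columns by $V^{r-1}$. If $\theta$ is a probability measure on $V^{r-1}$, we call $A\theta\in[0,1]^V$ a \emph{profile}. In a graph, $A\theta(v)$ is the $\theta$-measure of the neighborhood of $v$. Finally, set
\[
\Phi_P(f)=\min_{x\in\cX(P)}\ip{x}{f}.
\]
This is the average of $f$ over the fraction $\rho$ of $P$ on which $f$ is smallest.

\subsection{Algorithm}\label{sec:alg}

The tester looks for a measure $w$ with $F(w)$ small, supported on a short list of vertices called the core. Such a $w$ is not convincing by itself, because the core is too short to measure the size of a set accurately. It becomes convincing if $\Phi(h)$ is never much larger than $\ip{w}{h}$, for any profile $h$ (Lemma \ref{lem:transfer}). To check this, we cut profiles into horizontal slices. The slice at height $\mu$ needs a number of vertices proportional to $\mu$ and a number of queries per vertex proportional to $1/\mu$, so all slices cost the same.

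Put $\alpha_i=r!\,\eps_i/\rho^r$ and $\Delta=\alpha_2-\alpha_1$. For a large constant $C_1=C_1(r)$, let
\[
\ell=C_1\log\frac{2}{\rho\Delta},\qquad
\eta=\frac{\Delta}{1000\,r\alpha_2},\qquad
J=\Big\lfloor\log_2\frac1{\alpha_2}\Big\rfloor,\qquad
\xi=\frac{\eta\alpha_2}{J+1}.
\]
Let $\mu_j=2^{-j}$ for $0\le j\le J$ and $\mu_{J+1}=0$, so that $\alpha_2\le\mu_J<2\alpha_2$. The slices, with a shift $a$, are the nondecreasing functions
\[
T_j^a(y)=(y\wedge\mu_j-\mu_{j+1}+a\eta\mu_j)_+ .
\]
The sample sizes are
\[
q=\min\Big(n,\Big\lceil\frac{\ell^5}{\rho\Delta^2}\Big\rceil\Big),\qquad
k=\Big\lceil\frac{\ell^6\alpha_2}{\Delta^2}\Big\rceil,\qquad
m=\Big\lceil\frac{2k}{\rho}\Big\rceil,
\]
\[
m_j=\Big\lceil\frac{\ell^7\mu_j}{\rho\Delta^2}\Big\rceil,\qquad
t_j=\Big\lceil\frac{\ell^6\alpha_2^2}{\rho^{r-1}\Delta^2\mu_j}\Big\rceil,\qquad
t=\Big\lceil\frac{\ell^2k\alpha_2}{\rho^r\Delta^2}\Big\rceil .
\]
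The \emph{multiscale tester} proceeds as follows.
\begin{enumerate}
\item Choose a uniformly random $q$-set $S\subseteq V$ and let $P=P_S$. All later steps take place in the induced hypergraph $G[S]$.
\item Draw a list $Y$, the \emph{core}, of $m$ independent vertices from $P$. A \emph{candidate} is a set of $k$ positions in this list. We identify it with the empirical measure $w$ of the vertices in those positions.
\item For $0\le j\le J$, draw a list $B_j$ of $m_j$ independent vertices from $P$, and a list $R_j$ of $t_j$ independent tuples from
\[
\nu=\big(\tfrac12P+\tfrac12P_Y\big)^{\otimes(r-1)}.
\]
Query $A(v,\omega)$ for every $v$ in $B_j$ or $Y$ and every $\omega$ in $R_j$.
\item Query $t$ independent uniform $r$-tuples of positions of $Y$. Let $\hat F(w)$ be $(m/k)^r/t$ times the number of these tuples that lie inside the candidate $w$ and form an edge.
\item Accept if and only if some candidate $w$ satisfies $\hat F(w)\le\alpha_1+\Delta/2$ and
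\begin{equation}\label{eq:check}
\Phi_{P_{B_j}}\big(T_j^0(Az)\big)\le\ip{w}{T_j^1(Az)}+2\xi
\end{equation}
for every $j$ and every probability measure $z$ supported on $R_j$.
\end{enumerate}
Condition \eqref{eq:check} involves $Az$ only on $B_j$ and $Y$, where it is known from Step 3. No query depends on an earlier answer.

\subsection{Organization of the paper}

Section \ref{sec:sampling} states a sampling theorem for $\alpha$. Section \ref{sec:optimal} gives the matching query bounds for graphs, Section \ref{sec:tolerant} the tolerant version, and Section \ref{sec:hyper} the general result for hypergraphs. The proofs are in Section \ref{sec:proofs}, and Section \ref{sec:discussion} lists the questions that remain.

\subsection{Notation}

We write $\ip{x}{f}=\sum_vx(v)f(v)$, $a\wedge b=\min(a,b)$ and $a_+=\max(a,0)$. These operations, and the slices $T_j^a$, act on functions pointwise. Logarithms are natural unless indicated, and $\KL$ denotes relative entropy. The constants $C,c>0$ depend at most on $r$, never on $C_1$, and may change between occurrences. The notation $\tO$ hides such constants and powers of $\log(1/\eps)$, or of $\log(1/(\eps_2-\eps_1))$.

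\section{Main Results}

\subsection{Vertex sampling}\label{sec:sampling}

Our first result says that a random induced subhypergraph has nearly the same minimum density as the whole.

\begin{theorem}\label{thm:sampling}
Let $S$ be a uniformly random $q$-subset of $V$, where $2\le q\le n$. With probability at least $1-1/q$,
\[
|\alpha(P_S)-\alpha(P_V)|\le C\,\frac{\log^2q}{\sqrt{\rho q}} .
\]
\end{theorem}

If $\rho q$ is an integer, this reads $|d(G[S])-d(G)|\le C\rho^{r-1/2}q^{-1/2}\log^2q$. The number of sampled vertices in one fixed $\rho n$-set already has relative fluctuations of order $(\rho q)^{-1/2}$. Optimizing over all sets thus costs only logarithmic factors.

\subsection{The multiscale tester is nearly optimal}\label{sec:optimal}

\begin{theorem}\label{thm:upper}
For graphs, the multiscale tester with $\eps_1=0$ and $\eps_2=\eps$ is a nonadaptive $\eps$-tester that makes at most $C\rho^2\eps^{-2}\log^{14}(1/\eps)$ queries.
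\end{theorem}

Only the logarithmic factor can be improved, even if adaptive queries are allowed.

\begin{theorem}\label{thm:lower}
Let $\rho\le1/2$ and $\eps\le c\rho^2$, and let $n$ be sufficiently large. Every $\eps$-tester for graphs makes at least $c\rho^2\eps^{-2}$ queries in the worst case.
\end{theorem}

\subsection{Tolerant testing}\label{sec:tolerant}

The tester does not need the graph to contain an exactly independent set.

\begin{theorem}\label{thm:tolerant}
For graphs and any $\eps_1<\eps_2$, the multiscale tester is an $(\eps_1,\eps_2)$-tester that inspects $\tO(\rho^3/(\eps_2-\eps_1)^2)$ vertices and makes $\tO(\rho^2\eps_2^2/(\eps_2-\eps_1)^4)$ queries.
\end{theorem}

In particular, separating distance $0.99\eps$ from distance $\eps$ is no harder, up to logarithms, than separating distance $0$ from distance $\eps$. This answers the two questions from \cite{Seth} mentioned above.

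\subsection{Extension to hypergraphs}\label{sec:hyper}

The last three theorems are contained in the case $r=2$ of the next one.

\begin{theorem}\label{thm:general}
Fix $r\ge2$, let $0\le\eps_1<\eps_2\le\rho^r/r!$, and put $\Lambda=\log(1/(\eps_2-\eps_1))$.
\begin{enumerate}
\item[(a)] The multiscale tester is a nonadaptive $(\eps_1,\eps_2)$-tester. It uses at most
\[
C\,\frac{\rho^{2r-1}\Lambda^5}{(\eps_2-\eps_1)^2}\ \text{ vertices}\qquad\text{and}\qquad
C\,\frac{\rho^r\eps_2^2\Lambda^{14}}{(\eps_2-\eps_1)^4}\ \text{ queries.}
\]
\item[(b)] Suppose that $\rho\le1/2$, that $\eps_2\le c\rho^r$, and that $n$ is sufficiently large in terms of the other parameters. Then every $(\eps_1,\eps_2)$-tester, adaptive or not, uses in the worst case at least
\[
c\,\frac{\rho^{2r-1}}{(\eps_2-\eps_1)^2}\ \text{ vertices}\qquad\text{and}\qquad
c\,\frac{\rho^r}{\eps_2^2}\ \text{ queries.}
\]
\end{enumerate}
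\end{theorem}

Up to logarithms, the vertex bounds match at every tolerance, and the query bounds match whenever $\eps_1/\eps_2$ is bounded away from $1$. For fixed $r$ and $\eps_1=0$, the vertex bound improves that of \cite{GNS} by a factor of $\rho^2$.

\section{Proofs}\label{sec:proofs}

We use two standard tools. The first is Bernstein's inequality. Let $\hat P$ be the empirical measure of $N$ independent draws from $P$, and let $0\le f\le b$. With probability at least $1-2e^{-L}$,
\begin{equation}\label{eq:bernstein}
|\ip{\hat P-P}{f}|\le\sqrt{2\ip{P}{f^2}L/N}+bL/N .
\end{equation}
The same bound holds when $P$ is uniform and the draws are made without replacement, since this does not increase the moment generating function \cite[Theorem 4]{Hoe63}.

The second is a description of $\Phi_P$, familiar from \cite{RU}. A minimizing $x$ is obtained by filling the points to capacity in increasing order of $f$. Consequently,
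\begin{equation}\label{eq:common}
\text{a single $x\in\cX(P)$ attains $\Phi_P(T(f))$ for all nondecreasing $T$.}
\end{equation}
Moreover,
\begin{equation}\label{eq:dual}
\Phi_P(f)=\max_{\lambda\in\mathbb R}\big\{\lambda-\rho^{-1}\ip{P}{(\lambda-f)_+}\big\}.
\end{equation}
Indeed, $f\ge\lambda-(\lambda-f)_+$ gives one inequality, and equality holds when $\lambda$ is the largest value of $f$ on the support of the minimizer.

\subsection{Proof of Lemma \ref{lem:relax}}

If $|X|=\rho n$, then $P_X\in\cX(P_V)$ and $F(P_X)=r!\,e(X)/(\rho n)^r$. We show that some minimizer has this form, by pipage rounding \cite{AS}. Suppose that a minimizer $x$ has two coordinates $u,v$ strictly between $0$ and $1/(\rho n)$. Since $A$ vanishes on repeated vertices, $F(x+s(\delta_u-\delta_v))$ is a polynomial in $s$ of degree at most two. Its quadratic coefficient is $-r(r-1)A(\delta_u,\delta_v,x,\dots,x)\le0$. We can therefore move one of the two coordinates to an endpoint without increasing $F$. After repeating this, at most one such coordinate is left. As $\rho n$ is an integer, none is left. \qed

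\subsection{Proof of Theorem \ref{thm:sampling}}

The first three lemmas concern an arbitrary matrix $M$ with entries in $[0,1]$, with finite row set $U$ and finite column set $\Omega$. We write $M^*$ for its transpose and
\[
\cH=\{M\theta:\ \theta\text{ a probability measure on }\Omega\}
\]
for the convex hull of its columns. We begin by covering $\cH$ with middle estimates.

\begin{lemma}[Covering number for truncated profiles]\label{lem:cover}
Let $0<s\le\mu\le1$. The set $\{h\wedge\mu:h\in\cH\}$ has an $s$-net in the supremum norm of cardinality at most
\[
\exp\big(8\mu s^{-2}\log|\Omega|\,\log(2|U|+1)\big).
\]
\end{lemma}

\begin{proof}
Put $\kappa=s/(4\mu)$ and $\gamma=s^2/(8\mu)$. For $y\in\mathbb Z^U$, let $\pi_y$ be the probability measure on $\Omega$ proportional to $\exp(\kappa M^*y)$. Given $h=M\theta$, let $\bar y$ minimize
\[
K(y;\theta)=\gamma\|y\|_1+\KL(\theta\,\|\,\pi_y).
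\]
Then $\gamma\|\bar y\|_1\le K(0;\theta)\le\log|\Omega|$, so $\bar y$ takes at most $(2|U|+1)^{\gamma^{-1}\log|\Omega|}$ values. It remains to show that $\|h\wedge\mu-(M\pi_{\bar y})\wedge\mu\|_\infty\le s$.

Assume that this fails at a row $u$, and write $a=h(u)$ and $b=M\pi_{\bar y}(u)$. Then $|a-b|>s$. Also $a\wedge b<\mu$, so $b\le\mu+|a-b|$. Let $\sigma$ be the sign of $a-b$, and obtain $y'$ by adding $\sigma$ to the coordinate $u$ of $\bar y$. Using the convexity of the exponential and then $e^{\sigma\kappa}-1\le\sigma\kappa+\kappa^2$, we find
\begin{align*}
\KL(\theta\|\pi_{\bar y})-\KL(\theta\|\pi_{y'})
&=\sigma\kappa a-\log\ip{\pi_{\bar y}}{e^{\sigma\kappa M(u,\cdot)}}\\
&\ge\sigma\kappa a-(e^{\sigma\kappa}-1)b\\
&\ge\kappa|a-b|-\kappa^2b
\ \ge\ \kappa\big(\tfrac34|a-b|-\tfrac14s\big)\ >\ \gamma .
\end{align*}
The penalty grows by at most $\gamma$, so $K(y';\theta)<K(\bar y;\theta)$. This contradicts the choice of $\bar y$.
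\end{proof}

In the next two lemmas, $P$ is a probability measure on $U$ and $\hat P$ is the empirical measure of $N$ draws, in either of the two models allowed in \eqref{eq:bernstein}. The number $\ell\ge2$ satisfies $|U|,|\Omega|,N\le e^\ell$.

\begin{lemma}\label{lem:hinge}
Fix $0<s\le\mu\le1$, and let
\[
\cG=\{h\wedge\mu-h'\wedge\mu+\lambda:\ h,h'\in\cH\cup\{0\},\ |\lambda|\le2\mu\}.
\]
With probability at least $1-e^{-\ell}$, every $g\in\cG$ satisfies
\[
\ip{P}{(g-s)_+}\le\ip{\hat P}{g_+}+\frac{C\ell^4\mu}{Ns}
\qquad\text{and}\qquad
\ip{\hat P}{(g-s)_+}\le\ip{P}{g_+}+\frac{C\ell^4\mu}{Ns}.
\]
\end{lemma}

\begin{proof}
Since $|g|\le3\mu$, the claim is trivial for $s\le1/N$. Assume that $s>1/N$. Let $s_i=4\mu2^{-i}$, and let $I$ be the first index with $4s_I\le s$. Then $s_I>s/8$ and $I\le C\ell$.

For $1\le i\le I$, the class $\cG$ has an $s_i$-net whose cardinality has logarithm at most $C\ell^2\mu/s_i^2$. This follows from Lemma \ref{lem:cover} at radius $s_i/3$, together with a grid of $O(\mu/s_i)$ values of $\lambda$. For $i=0$ we use the net $\{0\}$.

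Given $g\in\cG$, let $g_i$ be a nearest point of the $i$th net, and set $u_i=(g_i-3s_i)_+$. Then $u_0=0$ and
\begin{equation}\label{eq:bracket}
(g-4s_i)_+\le u_i\le(g-2s_i)_+ .
\end{equation}
It follows that $0\le u_i-u_{i-1}\le6s_i$. Let $\chi$ be the indicator of $\{u_I>0\}$ and put $p=\ip{P}{\chi}$. We write
\[
u:=u_I+s_I\chi=\sum_{i=1}^I(u_i-u_{i-1})+s_I\chi
\]
and assign the last summand to level $I$. A summand $f$ of level $i$ satisfies $0\le f\le6s_i\chi$, so $\ip{P}{f^2}\le36s_i^2p$.

As $g$ varies, at most $\exp(C\ell^2\mu/s_i^2)$ functions occur as summands of level $i$. Apply \eqref{eq:bernstein} to each of them, with $L$ a sufficiently large constant multiple of $\ell^2\mu/s_i^2$. Since $\mu/s_i^2\ge1/4$ for $i\ge1$, all these bounds hold together with probability at least $1-e^{-\ell}$. Summing over the levels then gives, for every $g$,
\[
|\ip{\hat P-P}{u}|\le C\ell^2\sqrt{\frac{p\mu}{N}}+\frac{C\ell^2\mu}{Ns_I}\le s_Ip+E,
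\qquad E=\frac{C\ell^4\mu}{Ns}.
\]
By \eqref{eq:bracket}, we have $(g-s)_+\le u_I$ and $u_I+2s_I\chi\le g_+$. Therefore
\begin{align*}
\ip{P}{(g-s)_+}&\le\ip{P}{u}-s_Ip\le\ip{\hat P}{u}+E\le\ip{\hat P}{g_+}+E,\\
\ip{\hat P}{(g-s)_+}&\le\ip{\hat P}{u}\le\ip{P}{u}+s_Ip+E\le\ip{P}{g_+}+E. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem:phi}
Fix $0<\mu\le1$. With probability at least $1-e^{-\ell}$,
\[
|\Phi_P(h\wedge\mu)-\Phi_{\hat P}(h\wedge\mu)|\le C\ell^2\sqrt{\frac{\mu}{\rho N}}\qquad\text{for all }h\in\cH .
\]
\end{lemma}

\begin{proof}
Let $s=\ell^2\sqrt{\mu/(\rho N)}$. The claim is trivial if $s>\mu$. Otherwise, work on the event of Lemma \ref{lem:hinge}. Put $f=h\wedge\mu$, let $\lambda\in[0,\mu]$ attain the maximum in \eqref{eq:dual} for $P$, and take $g=\lambda-f\in\cG$. Using $\lambda-s$ in \eqref{eq:dual} for $\hat P$, we obtain
\[
\Phi_{\hat P}(f)\ge\lambda-s-\rho^{-1}\ip{\hat P}{(g-s)_+}\ge\Phi_P(f)-s-\frac{C\ell^4\mu}{\rho Ns}=\Phi_P(f)-(C+1)s .
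\]
The reverse bound follows by exchanging $P$ and $\hat P$.
\end{proof}

To pass from the linear problem $\Phi$ to the nonconvex problem $\alpha$, we again use the minimizer of an auxiliary functional.

\begin{lemma}[Transfer]\label{lem:transfer}
Let $P$ and $w$ be probability measures on $V$, and let $\tau\ge1$ and $\zeta\ge0$. Suppose that
\[
\Phi_P(A\theta)\le\tau\ip{w}{A\theta}+\zeta
\]
whenever $\theta$ is a convex combination of product measures on $V^{r-1}$ with factors in $\cX(P)\cup\{w\}$. Then $\alpha(P)\le\tau^r(F(w)+r\zeta)$.
\end{lemma}

\begin{proof}
Write $A(w^j,x^{r-j})$ for the value of $A$ on $j$ copies of $w$ and $r-j$ copies of $x$. Let $\bar x$ minimize
\[
\Psi(x)=\sum_{j=0}^{r-1}\frac{\tau^j}{r-j}\,A(w^j,x^{r-j})
\]
over $\cX(P)$, and define
\[
Z=\sum_{j=0}^{r-1}\tau^j,\qquad
\theta=\frac1Z\sum_{j=0}^{r-1}\tau^j\,w^{\otimes j}\otimes\bar x^{\otimes(r-1-j)} .
\]
Since $A$ is symmetric, $\nabla\Psi(\bar x)=Z\,A\theta$. The set $\cX(P)$ is convex, so first-order optimality gives $\ip{x-\bar x}{A\theta}\ge0$ for all $x\in\cX(P)$. In other words, $\ip{\bar x}{A\theta}=\Phi_P(A\theta)$. A telescoping sum now yields
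\[
F(\bar x)-\tau^rF(w)=\sum_{j=0}^{r-1}\tau^jA(\bar x-\tau w,\,w^j,\,\bar x^{r-1-j})
=Z\ip{\bar x-\tau w}{A\theta}\le Z\zeta\le r\tau^r\zeta. \qedhere
\]
\end{proof}

We can now prove the theorem. Suppose first that $n\le q^2$, and apply Lemma \ref{lem:phi} with $M=A$, $\mu=1$ and $\ell=2r\log q$. With probability at least $1-q^{-4}$, every profile $h$ satisfies
\[
|\Phi_{P_V}(h)-\Phi_{P_S}(h)|\le\zeta:=C\log^2q/\sqrt{\rho q}.
\]
If $w$ attains $\alpha(P_S)$, then $\Phi_{P_V}(h)\le\ip{w}{h}+\zeta$ for every profile. Lemma \ref{lem:transfer} with $\tau=1$ gives $\alpha(P_V)\le\alpha(P_S)+r\zeta$. Exchanging $P_S$ and $P_V$ gives the opposite bound.

For general $n$, generate $S$ through a chain $S=S_0\subset S_1\subset\dots\subset V$, where $|S_i|=\min(n,q^{2^i})$ and each set is a uniformly random subset of the next. The quantity $\alpha(P_{S_i})$ depends only on $G[S_i]$, so the first case applies to each step. The failure probabilities sum to at most $\sum_iq^{-4\cdot2^i}\le1/q$. The errors sum to at most
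\[
\frac{C\log^2q}{\sqrt\rho}\sum_{i\ge0}4^iq^{-2^{i-1}}\le\frac{C\log^2q}{\sqrt{\rho q}},
\]
as required. \qed

\subsection{Proof of Theorem \ref{thm:general}(a)}

The tester sees only profiles generated by the short lists $R_j$. The next lemma shows that, below a given height, these imitate all the profiles we need. A single random list serves every $\theta$ at once. This is essential, because the measure $\theta$ in Lemma \ref{lem:transfer} depends on the accepted candidate, and hence on the lists.

\begin{lemma}[Quotient property]\label{lem:quotient}
Let $M\in[0,1]^{U\times\Omega}$, let $\nu$ be a probability measure on $\Omega$, and let $R$ consist of $N$ independent draws from $\nu$. Let $\mu,\eta\in(0,1]$, $\Gamma\ge1$ and $\ell\ge2$. Suppose that $|U|+2,|\Omega|,N\le e^\ell$ and
\[
N\ge C\ell^5\Gamma/(\eta^2\mu).
\]
Then the following holds with probability at least $1-C\ell e^{-\ell}$. For every probability measure $\theta\le\Gamma\nu$, there is a probability measure $z$ supported on $R$ such that
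\[
\|(M\theta)\wedge\mu-(Mz)\wedge\mu\|_\infty\le\eta\mu .
\]
\end{lemma}

\begin{proof}
Append a row of ones to $M$, and put $\beta=\eta/8$. Let $D$ be the set of numbers $b=2^{-i}$, $i\ge0$, with $b>\beta\mu/2$. Since $1/(\eta\mu)\le N\le e^\ell$, we have $|D|\le C\ell$. For each $b\in D$, apply Lemma \ref{lem:hinge} to the matrix $M^*$ with a zero column appended, using the measure $\nu$, the height $b$ and the shift $s=\beta b/2$. We work on the event that all these conclusions hold.

Fix $\theta\le\Gamma\nu$ and write $h=M\theta$. We claim that some nonnegative measure $z'$ supported on $R$ satisfies
\begin{equation}\label{eq:box}
|Mz'-h|\le\beta(h+\mu)\quad\text{in every row.}
\end{equation}
If not, the closed convex cone generated by the columns in $R$ misses the compact box described by \eqref{eq:box}. There is then a vector $y$ with $\|y\|_1=1$ whose inner product is nonpositive on the cone and positive on the box. Put $f=M^*y_+$ and $f'=M^*(-y)_+$. Both are convex combinations of the rows of $M$ and the zero vector. The condition on the cone says that $f\le f'$ on $R$. The condition on the box says that $\ip{y}{h}-\beta\ip{|y|}{h}>\beta\mu$, which implies
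\begin{equation}\label{eq:sep}
\ip{\theta}{(1-\beta)f-f'}>\beta\mu .
\end{equation}

For $b\in D$, let $g_b=f\wedge b-f'\wedge b$. This function is nonpositive on $R$, so Lemma \ref{lem:hinge} gives
\[
\ip{\nu}{(g_b-\beta b/2)_+}\le C\ell^4/(N\beta).
\]
On the set $\{b/2<f\le b\}$ we have $(1-\beta)f-f'\le g_b-\beta b/2$. Outside the union of these sets we have $f\le\beta\mu/2$. Since $\theta\le\Gamma\nu$, the left side of \eqref{eq:sep} is at most
\[
\frac{\beta\mu}2+\frac{C\ell^5\Gamma}{N\beta}\le\beta\mu .
\]
This contradiction proves the claim.

By the row of ones, the total mass $\sigma$ of $z'$ satisfies $|\sigma-1|\le2\beta\le1/4$. The probability measure $z=z'/\sigma$ therefore satisfies
\[
|Mz-h|\le\tfrac43\big(\beta(h+\mu)+2\beta h\big)\le4\beta(h+\mu).
\]
Where $h\le\mu$, this is at most $\eta\mu$. Where $h>\mu$, it gives $Mz\ge(1-4\beta)h-4\beta\mu\ge(1-\eta)\mu$. In both cases the truncations differ by at most $\eta\mu$.
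\end{proof}

We return to the notation of Section \ref{sec:alg}. We take $C_1$ so large that $\ell$ exceeds any constant needed below, that $J+1\le\ell$, and that $q^{r-1}+2$ and all the sample sizes are at most $e^\ell$. This is possible because these sizes are polynomial in $\ell$ and $1/(\rho\Delta)$. Note that $\xi\ge\Delta/(1000r\ell)$.

The slices nearly add up to the identity: for $y\in[0,1]$ and $|a|\le2$,
\begin{equation}\label{eq:slices}
\Big|\sum_{j=0}^JT_j^a(y)-y\Big|\le|a|\,\eta\,(8y+2\alpha_2).
\end{equation}
Indeed, $T_j^0(y)=y\wedge\mu_j-y\wedge\mu_{j+1}$, so the sum equals $y$ when $a=0$. The shift changes the $j$th term by at most $|a|\eta\mu_j$. For $j<J$, the term vanishes with and without the shift unless $\mu_j<4y$, and such $\mu_j$ sum to at most $8y$. The remaining term has $\mu_J<2\alpha_2$.

\subsubsection*{Cost}

The tester inspects at most $q\le2\ell^5/(\rho\Delta^2)$ vertices. Since $\Delta\le\alpha_2\le\mu_j\le1$, rounding up changes each sample size by a factor of at most two, and $m\le Cm_j$. The number of queries is at most
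\[
t+\sum_{j=0}^J(m_j+m)t_j\le C\ell^{14}\frac{\alpha_2^2}{\rho^r\Delta^4}.
\]
Substituting $\alpha_i=r!\,\eps_i/\rho^r$ and $\ell\le C_1\Lambda$ gives the stated bounds, once $C_1$ has been fixed in terms of $r$.

\subsubsection*{Four likely events}

Each of the following events fails with probability at most $1/100$. After the first one, we condition on $S$ and regard $A$ as the array of $G[S]$.
\begin{enumerate}
\item[(E1)] $|\alpha(P)-\alpha(P_V)|\le\Delta/8$.

This is trivial if $q=n$. Otherwise, Theorem \ref{thm:sampling} bounds the difference by $C\Delta/\sqrt\ell$.

\item[(E2)] For all $j$ and all profiles $h$, $\ |\Phi_P(T_j^0(h))-\Phi_{P_{B_j}}(T_j^0(h))|\le\xi$.

By \eqref{eq:common}, $\Phi(T_j^0(h))=\Phi(h\wedge\mu_j)-\Phi(h\wedge\mu_{j+1})$ for either measure. Lemma \ref{lem:phi} at these heights bounds the difference by $C\Delta\ell^{-3/2}\le\xi$.

\item[(E3)] For all $j$ and all probability measures $\theta\le(6/\rho)^{r-1}\nu$, some probability measure $z_j$ supported on $R_j$ satisfies $\|(A\theta)\wedge\mu_j-(Az_j)\wedge\mu_j\|_\infty\le\eta\mu_j$.

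This is Lemma \ref{lem:quotient}, applied conditionally on $Y$ with $N=t_j$.

\item[(E4)] Every candidate satisfies $|\hat F(w)-F(w)|\le\frac{\Delta}{32}\big(1+F(w)/\alpha_2\big)$.

Given $Y$, the estimate $\hat F(w)$ is an average of $t$ independent variables with mean $F(w)$ and values in $[0,(3/\rho)^r]$. There are at most $m^k\le e^{k\ell}$ candidates. By \eqref{eq:bernstein} with $L=2k\ell$, all the errors are at most $\sqrt{2F(w)\zeta}+\zeta$, where $\zeta=2k\ell(3/\rho)^r/t\le C\Delta^2/(\ell\alpha_2)$. It remains to use $\sqrt{2F(w)\zeta}\le\Delta F(w)/(32\alpha_2)+16\alpha_2\zeta/\Delta$.
\end{enumerate}

\subsubsection*{Case 1: $d(G)\le\eps_1$}

By Lemma \ref{lem:relax} and (E1), there is $x\in\cX(P)$, depending only on $S$, with $F(x)\le\alpha_1+\Delta/8$. For the analysis, mark the positions of the core independently, marking a position that holds $v$ with probability $\rho x(v)/P(v)$. Each position is then marked with probability $\rho$. Given the set of marked positions, the vertices in them are independent with law $x$. Since $\rho m\ge2k$, at least $k$ positions are marked, except with probability $e^{-k/4}$. Let $w$ be the candidate formed by the first $k$ of them.

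The number $F(w)$ is at most the $U$-statistic of these $k$ vertices with kernel $A$. That statistic has mean $F(x)$, and its variance is at most $r/k$ times the variance of the kernel \cite{Hoe48}, hence at most $r\alpha_2/k$. By Chebyshev's inequality, $F(w)\le\alpha_1+\Delta/4$ except with probability $64r/\ell^6$. Then (E4) gives $\hat F(w)\le\alpha_1+\Delta/2$.

Next, apply Lemma \ref{lem:hinge} to the measure $x$ and its empirical measure $w$, with height $\mu_j$, shift $s=\eta\mu_j$ and $g=h\wedge\mu_j-\mu_{j+1}+\eta\mu_j$. Except with probability $\ell e^{-\ell}$, all $j$ and all profiles $h$ satisfy
\[
\ip{x}{T_j^0(h)}\le\ip{w}{T_j^1(h)}+\frac{C\ell^4}{k\eta}\le\ip{w}{T_j^1(h)}+\xi .
\]
Together with (E2), this gives
\[
\Phi_{P_{B_j}}(T_j^0(h))\le\Phi_P(T_j^0(h))+\xi\le\ip{x}{T_j^0(h)}+\xi\le\ip{w}{T_j^1(h)}+2\xi .
\]
Thus $w$ satisfies \eqref{eq:check}, and the tester accepts with probability at least $2/3$.

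\subsubsection*{Case 2: $d(G)\ge\eps_2$}

Assume (E1)--(E4), so that $\alpha(P)\ge\alpha_1+7\Delta/8$. Suppose that some candidate $w$ passes Step 5. By (E4), we have $F(w)\le\alpha_1+3\Delta/4$.

Let $\theta$ be any measure of the form allowed in Lemma \ref{lem:transfer}, and put $h=A\theta$. We have $w\le(3/\rho)P_Y$, and every $x\in\cX(P)$ satisfies $x\le P/\rho$. Hence $\theta\le(6/\rho)^{r-1}\nu$. The surrogates $z_j$ from (E3) satisfy
\[
T_j^{-1}(h)\le T_j^0(Az_j)\qquad\text{and}\qquad T_j^1(Az_j)\le T_j^2(h),
\]
where the superscripts are the shifts $a=-1,0,1,2$. By (E2) and \eqref{eq:check},
\[
\Phi_P(T_j^{-1}(h))\le\Phi_{P_{B_j}}(T_j^0(Az_j))+\xi\le\ip{w}{T_j^2(h)}+3\xi .
\]
Now sum over $j$. By \eqref{eq:common}, one measure attains $\Phi_P(h)$ and all the minima on the left. Applying \eqref{eq:slices} on both sides, we get
\[
(1-8\eta)\Phi_P(h)-2\eta\alpha_2\le(1+16\eta)\ip{w}{h}+4\eta\alpha_2+3\eta\alpha_2 .
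\]
Since $\eta\le1/2000$, it follows that
\[
\Phi_P(h)\le(1+27\eta)\ip{w}{h}+10\eta\alpha_2 .
\]
We may therefore apply Lemma \ref{lem:transfer}. As $r\eta\alpha_2=\Delta/1000$ and $(1+27\eta)^r\le1+28r\eta$, it gives
\[
\alpha(P)\le(1+28r\eta)(\alpha_1+0.76\Delta)\le\alpha_1+0.788\Delta .
\]
This contradicts $\alpha(P)\ge\alpha_1+7\Delta/8$. So the tester rejects whenever (E1)--(E4) hold. \qed

\subsection{Proof of Theorem \ref{thm:general}(b)}

We keep the notation $\alpha_1,\alpha_2,\Delta$. All limits are taken as $n\to\infty$.

\subsubsection*{Queries}

Let $0<\delta\le1/16$ be a number to be chosen later, and put
\[
N=\Big\lfloor\frac1{2\rho}\Big\rfloor\ge\frac1{4\rho},\qquad
b=\Big\lfloor\frac{\rho n}{r-\frac12+2\delta}\Big\rfloor .
\]
For large $n$, we have $r-\frac12+2\delta\le\rho n/b\le r-\frac12+3\delta$. Since $rNb\le n$, we can choose disjoint \emph{groups} $V_{s,i}$ of $b$ vertices, for $1\le s\le r$ and $1\le i\le N$. We call $s$ the \emph{side} of the group. For every index $\mathbf i=(i_1,\dots,i_r)\in\{1,\dots,N\}^r$ and every $v\in V_{r,i_r}$, there is a hidden bit $\beta_{\mathbf i,v}$. An $r$-set is an edge exactly when one of the following holds:
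\begin{enumerate}
\item[(i)] it contains a vertex that is in no group;
\item[(ii)] it meets two different groups of the same side;
\item[(iii)] it equals $\{v_1,\dots,v_r\}$, with $v_s\in V_{s,i_s}$ for all $s$ and $\beta_{\mathbf i,v_r}=0$.
\end{enumerate}
The answer to any query depends on at most one hidden bit.

Suppose that some index $\mathbf i$ has at least $(\frac12+3\delta)b$ bits equal to one. The corresponding vertices of $V_{r,i_r}$, together with $V_{1,i_1},\dots,V_{r-1,i_{r-1}}$, form an independent set of size at least $\rho n$. Thus $d(G)=0$.

Suppose instead that every index has at most $(\frac12+\delta)b$ bits equal to one. We claim that $\alpha(P_V)\ge c_0\delta$ for large $n$, where $c_0=c_0(r)>0$. Fix a $\rho n$-set $X$ and measure sizes in units of $b$. Let $a_0$ be the size of the part of $X$ outside all groups. For $s\ge1$, let $a_s$ be the size of its part in side $s$, and let $a_s'\le1$ be the size of its largest intersection with a group of that side. Draw $v_1,\dots,v_r$ independently and uniformly from $X$. They are distinct with probability $1-o(1)$, so it suffices to show that they satisfy one of (i)--(iii) with probability at least $c\delta$. There are three possibilities.
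\begin{itemize}
\item If $a_0\ge\delta/3$, then (i) has probability at least $\delta/(3r)$.

\item Suppose that $a_0<\delta/3$ and $\sum_{s\ge1}(a_s-a_s')\ge\delta/3$. The vertices $v_1,v_2$ lie in different groups of one side with probability at least $r^{-2}\sum_{s\ge1}a_s(a_s-a_s')$. If some $a_s\ge1+\frac1{4r}$, this sum is at least $\frac1{4r}$. Otherwise every side has $a_s\ge r-\frac12-(r-1)(1+\frac1{4r})\ge\frac14$, and the sum is at least $\delta/12$.

\item In the remaining case $\sum_{s\ge1}a_s'\ge r-\frac12+\frac43\delta$, so every $a_s'\ge\frac12+\frac43\delta$. Let $\mathbf i$ index the groups that attain the $a_s'$. At least $\delta b/3$ vertices $v\in X\cap V_{r,i_r}$ have $\beta_{\mathbf i,v}=0$. Hence (iii) has probability at least $r^{-r}2^{1-r}\delta/3$.
\end{itemize}
This proves the claim. We now choose $\delta=\alpha_2/c_0$, which is at most $1/16$ by the assumption on $\eps_2$.

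Under the null distribution, let the bits be independent and fair. Then $d(G)\ge\eps_2$ with probability $1-o(1)$. Consider a tester that makes at most $Q$ queries. Under the null distribution, there is an index $\mathbf i$ for which it reads at most $Q/N^r$ distinct bits in expectation. Under the alternative distribution, give the bits of this index mean $\frac12+4\delta$ and leave the others fair. Then $d(G)=0$ with probability $1-o(1)$.

By the chain rule, the relative entropy of the null transcript with respect to the alternative transcript is at most
\[
-\tfrac12\log(1-64\delta^2)\,\frac{Q}{N^r}\le\frac{64\delta^2Q}{N^r}.
\]
For large $n$, the two acceptance probabilities differ by at least $1/4$. By Pinsker's inequality, the relative entropy is at least $1/8$. Therefore
\[
Q\ge\frac{N^r}{512\,\delta^2}\ge c\,\frac{\rho^r}{\eps_2^2}.
\]

\subsubsection*{Vertices}

Mark the vertices independently with probability $p$, and let the edges be the $r$-sets that contain an unmarked vertex. Then $\alpha(P_V)$ converges in probability to $(1-(p/\rho)^r)_+$. If $p>\rho$, it equals zero with probability $1-o(1)$. We may assume that $\alpha_2\le1/4$. Take
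\[
p_1=\rho(1-\alpha_1+\Delta)^{1/r},\qquad p_2=\rho(1-\alpha_2-\Delta)^{1/r}.
\]
With probability $1-o(1)$, we have $d(G)\le\eps_1$ under $p_1$ and $d(G)\ge\eps_2$ under $p_2$. Both numbers lie in $[\rho/2,5\rho/4]$, and they differ by at most $3\rho\Delta$. The relative entropy between the two laws of one mark is thus at most
\[
\frac{(p_1-p_2)^2}{p_2(1-p_2)}\le C\rho\Delta^2 .
\]
All answers are determined by the marks of the inspected vertices. The chain rule and Pinsker's inequality now show that a tester must inspect at least $c/(\rho\Delta^2)$ vertices, which is the stated bound. \qed

\section{Discussion}\label{sec:discussion}

We have shown that testing for a clique or an independent set on $\rho n$ vertices takes $\rho^2/\eps^2$ queries in graphs and $\rho^r/\eps^2$ queries in $r$-uniform hypergraphs, up to logarithms. Adaptivity does not reduce this cost, and tolerance by any fixed ratio does not increase it. The saving over reading the whole sample comes from the quotient property. The slices of a profile that must be evaluated on many vertices are the ones that have surrogates on few columns.

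Three questions remain. First, we have not optimized the powers of the logarithm or the dependence of the constants on $r$. Second, when $\eps_1/\eps_2$ tends to $1$, our query bounds differ by the factor $(\eps_2/(\eps_2-\eps_1))^4$, although the vertex bounds still match. Third, our bounds concern queries and not running time. Step 5 is a finite computation whose size does not depend on $n$, but it searches exponentially many candidates, and we do not know how fast a tester with this few queries can be.

\end{document}
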